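# 2-local homomorphisms from C\*-algebras to Banach algebras are homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a map from a C\*-algebra to a Banach algebra that agrees, at each pair of points, with some bounded algebra homomorphism. We prove that $T$ is a bounded linear homomorphism. No involution is used on the target, and the interpolating homomorphisms need not be uniformly bounded. This answers a question of Peralta. It follows that every 2-local derivation from a C\*-algebra into an arbitrary Banach bimodule is a derivation.

## 1. Introduction

All algebras are complex. A map $T:A\to B$ between Banach algebras, not assumed linear or continuous, is a *2-local homomorphism* if for all $x,y\in A$ there is a bounded homomorphism $\Phi_{x,y}:A\to B$ with
$$\Phi_{x,y}(x)=T(x),\qquad \Phi_{x,y}(y)=T(y).$$
One defines 2-local \*-homomorphisms, automorphisms and derivations in the same way, following Šemrl [17].

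### Previous results

* Kowalski and Słodkowski [13] proved that 2-local homomorphisms into $\mathbb C$ are homomorphisms.
* Burgos, Fernández-Polo, Garcés and Peralta [6] proved that 2-local \*-homomorphisms from a von Neumann algebra to a C\*-algebra are \*-homomorphisms. Cabello and Peralta [7] extended this to all C\*-algebra domains.
* Peralta [14] proved that *bounded linear* 2-local homomorphisms between C\*-algebras are homomorphisms. He asked whether linearity can be dropped [14, Problem 3.12]. The paper [7] answers only the \*-preserving half of this question.
* Without the involution, 2-local *automorphisms* are known to be automorphisms on AW\*-algebras with no finite type I summand (Ayupov, Kudaybergenov and Kalandarov [5]) and on separable C\*-algebras (Tian and Xu [18]).
* Every 2-local derivation of a C\*-algebra *into itself* is a derivation. This was proved for von Neumann algebras in [3], and recently in general by Tian and Xu [18] and by Huang, Li and Li [11]. For other bimodules there are results on matrix algebras [4, 10].

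### New results

**Theorem A.** *Every 2-local homomorphism from a C\*-algebra to a Banach algebra is linear, multiplicative and bounded.*

Neither algebra is assumed unital or separable. Theorem A removes three hypotheses from the main theorem of [6]: that the domain is a von Neumann algebra, that the target is a C\*-algebra, and that the $\Phi_{x,y}$ preserve adjoints. Only the first was removed in [7]. In particular, Theorem A settles Peralta's problem.

**Corollary B.** *Every 2-local derivation from a C\*-algebra $A$ into a Banach $A$-bimodule is a derivation.*

This is the 2-local counterpart of Johnson's theorem on linear local derivations [12]. It extends the 2-local derivation theorem of [11, 18] from the bimodule $A$ to all Banach bimodules.

**Corollary C.** *Every 2-local algebra automorphism of a C\*-algebra, separable or not, is a bounded injective homomorphism. If it is surjective, it is an automorphism.*

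We do not treat the "weak-2-local" maps of [7, 18], or the automatic surjectivity proved in [18]. Section 8 shows that Theorem A fails for uniform algebra domains and for Jordan homomorphisms.

### Method

For self-adjoint $a,b$, the value of a \*-homomorphism at $a+ib$ determines its values at $a$ and $b$. This underlies [7], and it fails for general homomorphisms. Also, the target may have a radical, so we cannot test $T$ in irreducible representations of the target as in [18].

Instead, we let $T$ act on a Banach space $X$ and attach a subspace of $X$ to each closed right ideal of $A$. An argument modelled on the von Staudt–von Neumann coordinatization of projective geometries extracts linear maps from these subspaces (§§3–4). They show that $T$ is a homomorphism on an invariant subspace (§6). A dissipative semigroup lets us pass to quotients (§5), where the remaining, commutative, part of $A$ is handled. The two parts are joined in §7.

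## 2. Preliminaries

We use the following known results.

**(F1)** (Cuntz [8, Theorem 1.3].) A linear map from a C\*-algebra to a Banach space is bounded if it is bounded on $C^*(a)$ for every self-adjoint $a$.

**(F2)** (Kadison transitivity [9, §2.8].) Let $\pi:A\to B(H)$ be an irreducible \*-representation. Any finite linearly independent family in $H$ can be sent to any prescribed vectors by an element of $\pi(A)$.

**(F3)** ([9, 2.9.5].) Let $L$ be a closed right ideal of $A$ and let $y\in A$. Suppose that $\pi(y)^*\eta=0$ whenever $\pi:A\to B(H)$ is an irreducible \*-representation and $\eta\perp\pi(L)H$. Then $y\in L$.

**(F4)** (Quasicentral approximate units [2, §1].) Let $I$ be a closed two-sided ideal of a separable C\*-algebra $A$, with strictly positive element $p$. Then $I$ has an approximate unit of positive contractions $u_n\in C^*(p)$ such that $u_{n+1}u_n=u_n$ and $\|[u_n,x]\|\to0$ for all $x\in A$.

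To obtain this form of (F4), take convex combinations of successive blocks of an approximate unit $f_j(p)$ with $f_{j+1}f_j=f_j$.

### Reduction

Adjoin new units to $A$ and $B$, and extend $T$ by $T(x+\lambda)=T(x)+\lambda$. Let the unitization of $B$ act on itself by left multiplication. We may thus assume that $A$ is unital, that $B=B(X)$ for a Banach space $X$, and that every $\Phi_{x,y}$ is unital. By a *representation* we mean a bounded unital homomorphism $A\to B(X)$. Irreducible \*-representations on Hilbert space are always denoted by $\pi$.

Let $\operatorname{alg}(c)$ be the closed unital subalgebra generated by $c$. For every representation $\Phi$,
$$\Phi(c)=T(c)\quad\Longrightarrow\quad \Phi=T\ \text{ on }\operatorname{alg}(c).\tag{2.1}$$
Indeed, for $z\in\operatorname{alg}(c)$, the representations $\Phi$ and $\Phi_{c,z}$ agree at $c$, hence at $z$.

Thus $T$ is a bounded unital homomorphism on each $\operatorname{alg}(c)$. In particular, $T$ is homogeneous. By (F1), it remains to prove that $T$ is additive and multiplicative. These properties can be checked on separable unital C\*-subalgebras. **Until the end of §7, $A$ is separable and unital.**

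### Conventions

Right ideals and (two-sided) ideals are closed unless stated otherwise. A *generator* of a right ideal $J$ is an element $z$ with $J=\overline{zA}$. By separability, every right ideal has a positive generator.

We write $yJ$ for the closure of $\{yj:j\in J\}$. We say that *$y=y'$ on $J$* if $yj=y'j$ for all $j\in J$. We say that $y$ is *left invertible on $J$* if $wy=1$ on $J$ for some $w\in A$.

If $k$ is left invertible on $J$ and $y\in A$, then $y+\mu k$ is left invertible on $J$ for all large $|\mu|$. Indeed, if $wk=1$ on $J$, then $w(y+\mu k)=wy+\mu$ on $J$, and $wy+\mu$ is invertible for large $|\mu|$.

## 3. Ranges and graphs

For a representation $\Phi$ and a right ideal $J$, let $R_\Phi(J)$ be the closed span of $\Phi(J)X$. It equals $\overline{\Phi(z)X}$ for every generator $z$ of $J$. We have $\Phi(y)R_\Phi(J)\subseteq R_\Phi(yJ)$. If $y=y'$ on $J$, then $\Phi(y)=\Phi(y')$ on $R_\Phi(J)$.

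Define
$$R(z)=\overline{T(z)X},\qquad R(J)=R(z)\quad\text{for a generator $z$ of $J$}.$$
If $z'\in\overline{zA}$, then $\Phi_{z,z'}$ shows that $R(z')\subseteq R(z)$. So $R(J)$ is well defined and increases with $J$. We say that $\Phi$ *matches* $J$ if $R_\Phi(J)=R(J)$.

Call right ideals $J,K$ *independent* if some $e\in A$ equals $1$ on $J$ and $0$ on $K$. This relation is symmetric and passes to smaller right ideals.

**Lemma 3.1.** *Let $J,K$ be independent, and let $d$ be a positive generator of $K$. There is $c\in A$ such that every representation $\Phi$ with $\Phi(c)=T(c)$ matches both $J$ and $K$ and satisfies $\Phi(d)=T(d)$ on $R(K)$. Moreover, $R(J)\cap R(K)=\{0\}$.*

*Proof.* Let $e$ be as above, and let $b$ be a positive generator of $J$. Put
$$\alpha=be,\qquad \beta=d(1-e),\qquad c=\alpha-\beta.$$
Since $eb=b$ and $ed=0$, we have $\alpha\beta=\beta\alpha=0$, $\alpha^n=b^ne$ and $\beta^n=d^n(1-e)$. Hence
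$$f(c)=f(b)e+f(-d)(1-e)$$
for every polynomial $f$ with $f(0)=0$. Approximating $t\mapsto t_+=\max(t,0)$ by such polynomials gives $\alpha\in\operatorname{alg}(c)$, and then $\beta\in\operatorname{alg}(c)$.

Since $\alpha b=b^2$ and $\beta d=d^2$, the elements $\alpha,\beta$ generate $J,K$ respectively. By (2.1), any $\Phi$ with $\Phi(c)=T(c)$ therefore matches $J$ and $K$.

As $\beta=d$ on $K$, such a $\Phi$ satisfies $\Phi(d)=\Phi(\beta)=T(\beta)$ on $R(K)$. Using $\Phi_{\beta,d}$ we get $T(\beta)T(d)=T(d)^2$, so $T(\beta)=T(d)$ on $R(K)$. Finally, $\Phi(e)$ is the identity on $R(J)$ and zero on $R(K)$. ∎

Each of the following requirements on $\Phi$ is now guaranteed by agreement with $T$ at a single point:

* $\Phi(x)=T(x)$ for a given $x$;
* $\Phi$ matches a given right ideal;
* $\Phi$ satisfies the conclusion of Lemma 3.1 for a given independent pair and generator $d$.

**By 2-locality, any two such requirements, of the same or different kinds, can be met simultaneously.**

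Write $E(P,K)=\{y\in A:yP\subseteq K\}$. This is a linear subspace of $A$.

**Lemma 3.2.** *Let $P,K$ be independent and let $y\in E(P,K)$. For each $\xi\in R(P)$ there is a unique vector $F_P(y)\xi\in R(K)$ such that*
$$\xi+F_P(y)\xi\in R((1+y)P).$$
*Furthermore:*

1. *If $\Phi$ matches $P$, $K$ and $(1+y)P$, then $F_P(y)=\Phi(y)|_{R(P)}$. In particular, $F_P(y):R(P)\to X$ is a bounded operator.*
2. *$F_P(y)$ has range in $R(yP)$. It does not depend on $K$, and it depends only on the action of $y$ on $P$.*
3. *If $wy=1$ on $P$, then $F_{yP}(w)F_P(y)$ is the identity of $R(P)$.*

*Proof.* Let $e$ equal $1$ on $P$ and $0$ on $K$. Then
$$(1+y)e=1\ \text{ on }(1+y)P,\qquad (1+y)e=0\ \text{ on }K.\tag{3.1}$$
So $(1+y)P$ and $K$ are independent, and uniqueness follows from Lemma 3.1.

There is a $\Phi$ matching the independent pair $P,K$ and the right ideal $(1+y)P$. For any such $\Phi$, the vector $\Phi(y)\xi$ has the required properties. This proves existence and (1). For (2), apply existence with $yP$ in place of $K$, and use uniqueness.

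For (3), note that $w(yP)=P$ and $(1+w)(yP)=(1+y)P$. Put $\zeta=F_P(y)\xi\in R(yP)$. Then $\xi\in R(P)$ and $\zeta+\xi\in R((1+w)(yP))$. Hence $\xi=F_{yP}(w)\zeta$. ∎

**Lemma 3.3.** *Let $P,K$ be independent, and suppose that some $k\in E(P,K)$ is left invertible on $P$. Then $F_P$ is linear on $E(P,K)$, and*
$$F_P(dk)=T(d)F_P(k)\quad\text{for every positive generator $d$ of $K$}.\tag{3.2}$$

*Proof.* Write $F=F_P$, and let $e$ equal $1$ on $P$ and $0$ on $K$.

First take $y_0,y_1\in E(P,K)$ such that $w(y_1-y_0)=1$ on $P$ for some $w$. The element
$$(1+y_1)\,w\,\bigl(1-(1+y_0)e\bigr)$$
equals $0$ on $(1+y_0)P$ and $1$ on $(1+y_1)P$. So these two right ideals are independent.

Fix $t\in\mathbb C$ and put $y_t=(1-t)y_0+ty_1$. Choose $\Phi$ matching the two independent pairs
$$\bigl((1+y_0)P,\ (1+y_1)P\bigr)\quad\text{and}\quad\bigl((1+y_t)P,\ K\bigr).$$
For $\xi\in R(P)$, put $\chi=\xi+F(y_t)\xi$ and $\zeta=\Phi(e)\chi$. Since $\chi\in R_\Phi((1+y_t)P)$, we have $\zeta\in R_\Phi(P)$. Also $\Phi(1+y_t)\zeta=\chi$ by (3.1).

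For $s=0,1$, the vector $\chi_s=\Phi(1+y_s)\zeta$ lies in $R((1+y_s)P)$, and
$$\chi_s-\chi=\Phi(y_s-y_t)\zeta\in R(K).$$
Hence $\chi_s-\xi\in R(K)$, and so $\chi_s=\xi+F(y_s)\xi$. As $\chi=(1-t)\chi_0+t\chi_1$, we obtain
$$F(y_t)=(1-t)F(y_0)+tF(y_1).\tag{3.3}$$

In particular, $\mu\mapsto F(y+\mu k)$ is affine for each $y\in E(P,K)$. For arbitrary $y,y'\in E(P,K)$ and large $|\mu|$, the element $y'-y+\mu k$ is left invertible on $P$. So (3.3) gives
$$F((1-t)y+ty')=(1-t)F(y-t\mu k)+tF(y'+(1-t)\mu k).$$
The right side is affine in $\mu$, so the identity also holds at $\mu=0$. Since $F(0)=0$, the map $F$ is linear.

For (3.2), take $y_0=k$ and $y_1=(d+\mu)k$ with $\mu$ large. As shown above, $(1+y_0)P$ and $(1+y_1)P$ are independent. Choose $\Phi$ matching this pair and satisfying the conclusion of Lemma 3.1 for $P,K,d$. By Lemma 3.2(1),
$$F((d+\mu)k)=\Phi(d+\mu)F(k)=(T(d)+\mu)F(k).$$
Subtracting $\mu F(k)$ gives (3.2). ∎

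## 4. Linear maps from small right ideals

Call a bounded linear map $\sigma:A\to X$ *subordinate* if $\sigma(y)\in R(y)$ for every $y\in A$.

Call a right ideal $P$ *small* if there are $k\in A$ and a self-adjoint $h\in A$ such that
$$hk=2k,\qquad kh=-2k,\qquad k^*k=1\ \text{ on }P.$$
The model is $A=M_2$, $P=e_{11}A$, $k=e_{21}$.

**Proposition 4.1.** *If $P$ is small and $\xi\in R(P)$, there is a subordinate map $\sigma$ with $\sigma(1)=\xi$.*

*Proof.* Put $q=f(h)$ and $r=g(h)$, where
$$f(t)=\min\{1,\tfrac12(t+1)_+\},\qquad g(t)=\min\{1,(-1-t)_+\}.$$
Then
$$qk=k,\quad kq=0,\quad kr=k,\quad rk=0,\quad qr=0,\quad k^2=0.\tag{4.1}$$
We also use the adjoints of these relations. Since $P\subseteq k^*A$, both $q$ and $k^*$ equal $0$ on $P$. Set
$$Q=kP,\qquad K_1=\overline{qA},\qquad K_2=\overline{(1-q)A},\qquad D=\overline{qAq}.$$
Then $Q\subseteq K_1$, $P\subseteq K_2$, $k^*Q=P$, and $kk^*=1$ on $Q$.

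The situation is symmetric under $(P,k,h)\leftrightarrow(Q,k^*,-h)$. This symmetry exchanges $q$ with $1-q$ and $K_1$ with $K_2$.

The element $k^*k$ shows that $P,K_1$ are independent, and $kk^*$ shows that $Q,K_2$ are independent. By Lemma 3.3, the formula
$$\theta(y)=F_P(qy)+F_Q\bigl((1-q)yk^*\bigr)F_P(k)$$
defines a linear map $\theta:A\to B(R(P),X)$. By Lemma 3.2(3), $\theta(1)\xi=F_Q(k^*)F_P(k)\xi=\xi$. We show that $\sigma(y)=\theta(y)\xi$ is subordinate.

**Step 1: $\theta$ is bounded.**

The right ideal $K^+=\overline{(1-r)A}$ contains $K_1$. It is independent of $P$, again by means of $k^*k$. For positive $d\in D$, both $1-r$ and $1-r+d$ are positive generators of $K^+$.

Since $dr=0$, both $d$ and $r$ lie in $\operatorname{alg}(d-r)$, where $T$ is linear. Lemma 3.3 for $P,K^+$ now gives
$$F_P(dk)=\bigl(T(1-r+d)-T(1-r)\bigr)F_P(k)=T(d)F_P(k).$$
For self-adjoint $b\in D$, the map $T$ is bounded and linear on $C^*(b)$. So the linear map $d\mapsto F_P(dk)$ is bounded on $C^*(b)$. By (F1), it is bounded on $D$.

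Now $qyk^*=qyk^*q\in D$, and $(qyk^*)k=qy$ on $P$. Hence $y\mapsto F_P(qy)$ is bounded. By symmetry, so is $y\mapsto F_Q((1-q)y)$. Therefore $\theta$ is bounded.

**Step 2: if $k^*y$ is left invertible on $P$, then $\theta(y)R(P)\subseteq R(yP)$.**

Choose $w\in Ak^*$ with $wy=1$ on $P$. Put $y_1=qy$ and $P_1=y_1P\subseteq K_1$. Since $wq=w$, we have $wy_1=1$ on $P$ and $w=0$ on $K_2$.

Thus $y_1w$ equals $1$ on $P_1$ and $0$ on $K_2$. Moreover, $w\in E(P_1,K_2)$ is left invertible on $P_1$. So $F_{P_1}$ is linear on $E(P_1,K_2)$. We claim that
$$F_{P_1}(zw)F_P(y_1)=F_Q(zk^*)F_P(k)\qquad\text{for all }z\in E(P,K_2).\tag{4.2}$$

Both sides are linear in $z$, and $1\in E(P,K_2)$. So we may assume that $z$ is close enough to $1$ for $z$ and $1+k^*k(z-1)$ to be invertible. Put $P'=zP$. The element
$$z\bigl(1+k^*k(z-1)\bigr)^{-1}k^*k$$
equals $1$ on $P'$ and $0$ on $K_1$. Also, $kz^{-1}\in E(P',K_1)$ has left inverse $zk^*$ on $P'$. Thus Lemma 3.3 applies to $P',K_1,kz^{-1}$, as well as to $P,K_1,k$.

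Write $y_1k^*\in D$ as a finite linear combination $\sum\lambda_jd_j$ of positive generators of $K_1$. This is possible because each positive $b\in D$ equals $(b+q)-q$. Put $M=\sum\lambda_jT(d_j)$. Linearity and (3.2) give, with the same operator $M$,
$$F_P(y_1)=MF_P(k),\qquad F_{P'}(y_1z^{-1})=MF_{P'}(kz^{-1}).$$

Let $\zeta\in R(P)$, and put $\zeta'=F_Q(zk^*)F_P(k)\zeta\in R(P')$. By Lemma 3.2(3),
$$F_{P'}(kz^{-1})\zeta'=F_P(k)\zeta.$$
Applying $M$ gives
$$F_{P'}(y_1z^{-1})\zeta'=F_P(y_1)\zeta.$$
The element $y_1z^{-1}$ maps $P'$ onto $P_1$ and has left inverse $zw$ on $P'$. Lemma 3.2(3) therefore gives $\zeta'=F_{P_1}(zw)F_P(y_1)\zeta$. This proves (4.2).

Now take $z=(1-q)y$ in (4.2). With $\zeta_1=F_P(y_1)\zeta\in R(P_1)$, we get
$$\theta(y)\zeta=\zeta_1+F_{P_1}(zw)\zeta_1\in R((1+zw)P_1)=R((y_1+z)P)=R(yP).$$

**Step 3: if $\ell qy=y$ or $\ell(1-q)y=y$ for some $\ell\in A$, then $\theta(y)R(P)\subseteq R(yP)$.**

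Suppose that $\ell qy=y$. Put
$$e=k^*k(1-\ell q),\qquad K=\{a\in A:ea=0\},\qquad k'=k+r\ell k.$$
Since $e=1$ on $P$, the right ideals $P,K$ are independent. Clearly $y\in K$. By (4.1),
$$ek'=k^*k(k+r\ell k-\ell k)=0,\qquad k^*k'=k^*k.$$
So $k'\in K$ is left invertible on $P$, and $F_P$ is linear on $E(P,K)$.

Suppose that $v\in K$ and that $k^*v$ is left invertible on $P$. Since $k^*(1+v)=k^*v$ on $P$, Step 2 applies to both $v$ and $1+v$. For $\zeta\in R(P)$ it gives
$$\theta(v)\zeta\in R(vP),\qquad \zeta+\theta(v)\zeta=\theta(1+v)\zeta\in R((1+v)P).$$
Hence $\theta(v)=F_P(v)$. Apply this to $v=y+\mu k'$ and $v=\mu k'$ with $\mu$ large, and subtract. We obtain $\theta(y)=F_P(y)$, which has range in $R(yP)$.

For the other case, let $\theta'$ be the map built from $(Q,k^*,-h)$:
$$\theta'(y)=F_Q((1-q)y)+F_P(qyk)F_Q(k^*).$$
By Lemma 3.2(2) and (3), $\theta(y)=\theta'(yk^*)F_P(k)$. If $\ell(1-q)y=y$, the first case applies to $\theta'$ and $yk^*$. So $\theta'(yk^*)$ has range in $R(yk^*Q)=R(yP)$.

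**Step 4: $\sigma(y)\in R(y)$ for every $y$.**

Put $m=y^*qy$. For $a\in A$ and $\varepsilon>0$, set
$$y_\varepsilon=y(m-\varepsilon)_+a,\qquad \ell=y\max(m,\varepsilon)^{-1}y^*,$$
using functional calculus in $m$. Then $\ell qy_\varepsilon=y_\varepsilon$. By Step 3, $\sigma(y_\varepsilon)\in R(y_\varepsilon P)\subseteq R(y)$.

Letting $\varepsilon\to0$ and using Step 1 gives $\sigma(yy^*qya)\in R(y)$. The same argument applies with $1-q$ in place of $q$. Adding, we get $\sigma(yy^*ya)\in R(y)$ for all $a\in A$. Finally,
$$y=\lim_{\delta\downarrow0}yy^*y(y^*y+\delta)^{-1},$$
so $\sigma(y)\in R(y)$. ∎

## 5. Passing to quotients

In this section $I$ is an ideal of $A$, and $p$ and $(u_n)$ are as in (F4). Note that $p$ generates $I$ as a right ideal.

The first lemma uses a single value of $T$ to control both $R(I)$ and the value of $T$, modulo $R(I)$, at a given self-adjoint element.

**Lemma 5.1.** *For $x\in A$ and self-adjoint $a\in A$, there is a representation $\Phi$ matching $I$ such that*
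$$\Phi(x)=T(x),\qquad (\Phi(a)-T(a))X\subseteq R(I).$$

*Proof.* After passing to a subsequence, assume that $\|[a,u_n]\|\le4^{-n}$. Put
$$b=\sum_{n\ge1}2^{-n}u_n,\qquad c=a+ib,\qquad U_t=\exp(itc)=\exp(t(ia-b)).$$
For $t\ge0$, the element $U_t$ is a contraction.

We first show that $\|U_tj\|\to0$ as $t\to\infty$ for each $j\in I$. Fix $n$ and put $b_n=b+2^{-n-1}(1-u_{n+1})$. Then $b_n\ge2^{-n-1}$ and $u_nb_n=bu_n$. So $V_t=\exp(t(ia-b_n))$ satisfies $\|V_t\|\le\exp(-2^{-n-1}t)$ for $t\geq 0$. Differentiating $U_su_nV_{t-s}$ in $s$ gives
$$U_tu_n-u_nV_t=i\int_0^tU_s[a,u_n]V_{t-s}\,ds.$$
Consequently, $\limsup_{t\to\infty}\|U_tu_n\|\le4^{-n}2^{n+1}$. Thus
$$\limsup_{t\to\infty}\|U_tj\|\le\|j-u_nj\|+2^{1-n}\|j\|,$$
and the right side tends to $0$ as $n\to\infty$.

It follows that every representation $\Phi$ satisfies
$$R_\Phi(I)=\{\xi\in X:\ \exp(it\Phi(c))\xi\to0\text{ as }t\to\infty\}.\tag{5.1}$$
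The inclusion $\subseteq$ follows from what we just proved and the boundedness of $\Phi(U_t)$ for $t\ge0$. For the converse, use $1-\exp(-ita)U_t\in I$ and
$$\xi=\Phi\bigl(1-\exp(-ita)U_t\bigr)\xi+\Phi(\exp(-ita))\Phi(U_t)\xi.$$

By (5.1), $R_\Phi(I)$ depends only on $\Phi(c)$. Since $\Phi_{c,p}$ matches $I$, every $\Phi$ with $\Phi(c)=T(c)$ matches $I$. For such a $\Phi$, the operator $\Phi(a)-T(c)=-i\Phi(b)$ has range in $R(I)$. Taking $\Phi_{c,a}$ shows that $T(a)-T(c)$ has range in $R(I)$ too. Hence $\Phi=\Phi_{c,x}$ has the required properties. ∎

In particular, $R(I)$ is invariant under every $T(x)$. Write $\bar T(x)$ for the induced operator on $X/R(I)$. A representation $\Phi$ matching $I$ induces a bounded homomorphism $\bar\Phi:A\to B(X/R(I))$ that vanishes on $I$.

**Lemma 5.2.**

1. *If $a,b$ are self-adjoint and $a+ib$ is normal modulo $I$, then $\bar T(a+ib)=\bar T(a)+i\bar T(b)$.*
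2. *If $A/I$ is commutative, then $\bar T$ is linear and multiplicative.*

*Proof.* Let $x=a+ib$ be normal modulo $I$. Suppose that $\Phi,\Psi$ match $I$ and agree with $T$ at $x$. We use Rosenblum's proof of the Fuglede theorem [16].

For $\lambda\in\mathbb C$, the element $v_\lambda=\exp(\lambda x^*-\bar\lambda x)$ is unitary. Since $x$ is normal modulo $I$ and $\bar\Phi(x)=\bar\Psi(x)$,
$$\bar\Phi(\exp(\lambda x^*))\,\bar\Psi(\exp(-\lambda x^*))=\bar\Phi(v_\lambda)\bar\Psi(v_\lambda^*).$$
The left side is entire in $\lambda$ and the right side is bounded. So the function is constant, and differentiation at $0$ gives $\bar\Phi(x^*)=\bar\Psi(x^*)$. Thus $\bar\Phi=\bar\Psi$ on $C^*(1,x)$.

Fix one such $\Phi$. For each self-adjoint $s\in C^*(1,x)$, Lemma 5.1 provides such a $\Psi$ with $\bar\Psi(s)=\bar T(s)$. Therefore $\bar T$ agrees with $\bar\Phi$ at $x$ and at every self-adjoint element of $C^*(1,x)$. This proves (1). It also gives $\bar T(a+b)=\bar T(a)+\bar T(b)$.

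If $A/I$ is commutative, both identities hold for all self-adjoint $a,b$, so $\bar T$ is linear. It then agrees with $\bar\Phi$ on all of $C^*(1,x)$, whence $\bar T(ab)=\bar T(a)\bar T(b)$. Multiplicativity on $A$ follows by bilinearity. ∎

**Lemma 5.3.** *Let $S$ belong to the algebra generated by $T(A)$, and suppose that $SX\subseteq R(I)$. Then $S\xi=\lim_nST(u_n)\xi$ for all $\xi\in X$.*

*Proof.* The map $T$ is a bounded homomorphism on $\operatorname{alg}(p)$. Hence the $T(u_n)$ are uniformly bounded and $T(u_n)T(p)\to T(p)$. So $T(u_n)$ tends strongly to the identity on $R(I)$, and $T(u_n)S\xi\to S\xi$.

By (2.1),
$$[T(u_n),T(x)]=\Phi_{p,x}([u_n,x])\to0$$
in norm for each $x\in A$. Therefore $\|[T(u_n),S]\|\to0$, and the lemma follows. ∎

## 6. Subordinate maps intertwine

**Proposition 6.1.** *If $\sigma$ is subordinate, then $T(x)\sigma(y)=\sigma(xy)$ for all $x,y\in A$.*

*Proof.* **Step 1: self-adjoint $x$.**

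Fix $y$. On $C(\operatorname{sp}(x))$, consider the bounded bilinear map
$$V(f,g)=T(f(x))\,\sigma(g(x)y).$$
If $fg=0$, then $T(f(x))$ annihilates $R(g(x))$, which contains $\sigma(g(x)y)$. So $V(f,g)=0$.

We must show that $V(\iota,1)=V(1,\iota)$, where $\iota(t)=t$. This is a known property of such bilinear maps (see [1]), and we include the proof.

For $\varepsilon>0$, use the partition of unity $g_m(t)=(1-|t/\varepsilon-m|)_+$, $m\in\mathbb Z$. Since $g_mg_n=0$ for $|m-n|\ge2$,
$$V(\iota,1)-V(1,\iota)=\sum_{|m-n|\le1}\bigl[V((\iota-m\varepsilon)g_m,g_n)-V(g_m,(\iota-m\varepsilon)g_n)\bigr].$$
Split this finite sum into nine parts, according to $\delta=n-m$ and the residue of $m$ modulo $3$. Within each part the cross terms vanish, so that part equals
$$V\Bigl(\sum_m(\iota-m\varepsilon)g_m,\ \sum_mg_{m+\delta}\Bigr)-V\Bigl(\sum_mg_m,\ \sum_m(\iota-m\varepsilon)g_{m+\delta}\Bigr).$$
This has norm at most $3\varepsilon\|V\|$. Let $\varepsilon\to0$.

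**Step 2: arbitrary $x$, and $y$ in the ideal $I$ generated by $x^*x-xx^*$.**

The set
$$L=\{y\in A:\ T(x)\sigma(yz)=\sigma(xyz)\text{ for all }z\in A\}$$
is a closed right ideal. We show that $I\subseteq L$.

First, let $J$ be a right ideal that is independent of $xJ$ and also independent of $(1+x)J$. We claim that $J\subseteq L$. Let $y\in J$ and put $\zeta=\sigma(y)\in R(J)$.

A representation agreeing with $T$ at $x$ and matching $J,xJ$ shows that $T(x)\zeta\in R(xJ)$. One agreeing with $T$ at $x$ and matching $J,(1+x)J$ shows that $\zeta+T(x)\zeta\in R((1+x)J)$. Hence $T(x)\zeta=F_J(x)\zeta$. On the other hand, subordination gives
$$\sigma(xy)\in R(xJ),\qquad \zeta+\sigma(xy)=\sigma((1+x)y)\in R((1+x)J).$$
So $\sigma(xy)=F_J(x)\zeta$ as well. This proves the claim.

Next, let $\pi:A\to B(H)$ be irreducible, and suppose that $\eta$ and $\pi(x)\eta$ are linearly independent. We construct such a $J$ with $\eta\in\pi(J)H$. By (F2), there are $w_0,w_1\in A$ with
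$$\pi(w_mx^n)\eta=\delta_{mn}\eta\qquad(m,n\in\{0,1\}).$$
Put
$$z_{mn}=w_mx^n-\delta_{mn},\qquad s=\sum_{m,n}z_{mn}^*z_{mn},\qquad J=\overline{(\varepsilon-s)_+A}.$$
Since $\pi(s)\eta=0$, we have $\eta\in\pi(J)H$.

The element $u=\min\{1,(2-s/\varepsilon)_+\}$ equals $1$ on $J$, and $\|z_{mn}u\|^2\le\|usu\|\le2\varepsilon$. So for small $\varepsilon$, the matrix $G=(\delta_{mn}+z_{mn}u)$ is invertible in $M_2(A)$. Since $w_mx^n=G_{mn}$ on $J$, the elements $v_m=\sum_l(G^{-1})_{ml}w_l$ satisfy
$$v_mx^n=\delta_{mn}\quad\text{on }J.$$
Thus $v_0$ equals $1$ on $J$ and $0$ on $xJ$, while $v_0-v_1$ equals $1$ on $J$ and $0$ on $(1+x)J$. By the claim, $J\subseteq L$, and hence $\eta\in\pi(L)H$.

If $\pi(x)$ is not scalar, these vectors $\eta$ form a nonempty open subset of $H$, so $\pi(L)H$ spans $H$. If $\pi(x)$ is scalar, then $\pi(I)=0$. By (F3), $I\subseteq L$.

**Step 3: arbitrary $x$ and $y$.**

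Write $x=a+ib$ with $a,b$ self-adjoint, and put $S=T(x)-T(a)-iT(b)$. By Step 1,
$$S\sigma(y)=T(x)\sigma(y)-\sigma(xy).$$
Let $I$ be the ideal of Step 2, and let $(u_n)$ be as in (F4). Since $x$ is normal modulo $I$, Lemma 5.2(1) gives $SX\subseteq R(I)$. Lemma 5.3, Step 1 and Step 2, in that order, now give
$$S\sigma(y)=\lim_nST(u_n)\sigma(y)=\lim_nS\sigma(u_ny)=0.\qquad∎$$

## 7. Proof of Theorem A

The subordinate maps form a vector space. Let
$$X_0=\overline{\{\sigma(1):\sigma\text{ subordinate}\}}.$$
If $\sigma$ is subordinate, so is $y\mapsto\sigma(yx)$. Hence $\sigma(x)\in X_0$ for all $x$. By Proposition 6.1,
$$T(x)\sigma(1)=\sigma(x),\qquad T(x)T(y)\sigma(1)=\sigma(xy)=T(xy)\sigma(1).$$
Therefore
$$X_0\text{ is invariant under }T(A),\text{ and }x\mapsto T(x)|_{X_0}\text{ is linear and multiplicative.}\tag{7.1}$$

Let $N$ be the algebraic sum of all small right ideals. If $P$ is small with data $k,h$, and $u$ is unitary, then $uP$ is small with data $uku^*,uhu^*$. Since the unitaries span $A$, the set $N$ is a two-sided ideal, not necessarily closed. Put $I=\overline N$.

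**Lemma 7.1.** *$A/I$ is commutative.*

*Proof.* It suffices to show that $\pi(I)\ne0$ for every irreducible $\pi$ of dimension at least two. We use the standard construction behind Glimm's lemma.

Choose a self-adjoint $a$ such that $\pi(a)$ has two distinct spectral points. Let $h$ be a real continuous function of $a$ equal to $2$ near the first point and to $-2$ near the second. There are continuous functions $u,v$ of $a$ with $hu=2u$, $vh=-2v$ and $\pi(u),\pi(v)\ne0$.

By irreducibility, some $z\in uAv$ has $\pi(z)\ne0$. We have $hz=2z$ and $zh=-2z$, so $z^*z$ commutes with $h$. For $0<\varepsilon<\|\pi(z)\|^2$, put
$$k=z\max(z^*z,\varepsilon)^{-1/2},\qquad P=\overline{(z^*z-\varepsilon)_+A}.$$
Then $P$ is small with data $k,h$, and $\pi(P)\ne0$. ∎

**Lemma 7.2.** *$R(I)\subseteq X_0$.*

*Proof.* We first show that for right ideals $J,K$,
$$R(J),R(K)\subseteq X_0\quad\Longrightarrow\quad R(\overline{J+K})\subseteq X_0.\tag{7.2}$$
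Let $a,b$ be positive generators of $J,K$. As in [6, 7], we compare $c=a+ib$ with each of $a$ and $b$.

Let $C$ be the operator induced by $T(c)$ on $X/X_0$. Since $T(a)$ and $T(b)$ induce zero, both operators
$$\Phi_{c,b}(a)=T(c)-iT(b),\qquad \Phi_{c,a}(ib)=T(c)-T(a)$$
leave $X_0$ invariant and induce $C$. For real $t$, it follows that
$$\|\exp(itC)\|\le\|\Phi_{c,b}\|,\qquad\|\exp(tC)\|\le\|\Phi_{c,a}\|.$$
So $\lambda\mapsto\exp(\lambda C)$ is bounded on $\mathbb C$. By Liouville's theorem $C=0$, that is, $R(c)\subseteq X_0$.

If $\pi:A\to B(H)$ is irreducible and $\eta\perp\pi(c)H$, then $\langle\pi(c)\eta,\eta\rangle=0$. As $a,b\ge0$, this forces $\pi(a)\eta=\pi(b)\eta=0$. By (F3), $a,b\in\overline{cA}$. This proves (7.2).

By Proposition 4.1, $R(P)\subseteq X_0$ for every small $P$. By (7.2) and induction, $R(z)\subseteq X_0$ for every $z\in N$.

Let $p$ be strictly positive in $I$, and put $p_\varepsilon=(p-\varepsilon)_+$. The usual argument for the Pedersen ideal shows that $p_\varepsilon\in N$. Indeed, $v=\min(p/\varepsilon,1)\in I$ satisfies $vp_\varepsilon=p_\varepsilon$. Choose $j\in N$ with $\|v-j\|<1$. Then
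$$p_\varepsilon=(1-v+j)^{-1}jp_\varepsilon\in N.$$
So $T(p_\varepsilon)X\subseteq X_0$. By (2.1), $T(p_\varepsilon)\to T(p)$ as $\varepsilon\to0$. Hence $R(I)=R(p)\subseteq X_0$. ∎

*End of the proof of Theorem A.* Let $x,y\in A$, and let $S$ be either
$$T(x+y)-T(x)-T(y)\qquad\text{or}\qquad T(xy)-T(x)T(y).$$
By Lemmas 7.1 and 5.2(2), $SX\subseteq R(I)$. By (7.1) and Lemma 7.2, $S$ vanishes on $R(I)$.

Let $(u_n)$ be as in (F4) for $I$. Since $T(u_n)X\subseteq R(I)$, we have $ST(u_n)=0$ for all $n$. Lemma 5.3 gives $S=0$.

Thus $T$ is additive and multiplicative. By the reduction in §2, the original map is a bounded linear homomorphism. ∎

## 8. Consequences and limits

*Proof of Corollary B.* Let $M$ be a Banach $A$-bimodule. The space $A\oplus M$ with product
$$(a,m)(b,n)=(ab,\ an+mb)$$
is a Banach algebra under a norm equivalent to the sum norm. A map $\delta:A\to M$ is a derivation exactly when $x\mapsto(x,\delta(x))$ is a homomorphism. Every derivation from a C\*-algebra into a Banach bimodule is bounded, by Ringrose's theorem [15].

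So if $\Delta:A\to M$ is a 2-local derivation, then $x\mapsto(x,\Delta(x))$ is a 2-local homomorphism. Apply Theorem A. ∎

*Proof of Corollary C.* Algebra automorphisms of a C\*-algebra are bounded, by the uniqueness of the complete norm on a semisimple Banach algebra. So Theorem A applies. Injectivity follows from $T(x)=\Phi_{x,x}(x)$. ∎

The two examples below use a standard observation. If $g$ is a complex-homogeneous scalar function on a finite-dimensional vector space, then $g$ agrees at any two points with a linear functional. In dimension at least two, such a $g$ need not be additive.

**Example 8.1 (uniform algebra domains).** Let $A$ be the bidisc algebra. For $g:\mathbb C^2\to\mathbb C$, put
$$T_g(f)=\begin{pmatrix}f(0)&g(\nabla f(0))\\0&f(0)\end{pmatrix}.$$
If $g$ is linear, then $T_g:A\to M_2$ is a bounded homomorphism. So a homogeneous non-additive $g$ gives a nonlinear 2-local homomorphism. Hence Theorem A does not extend even to commutative semisimple domains.

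**Example 8.2 (Jordan homomorphisms).** Write $x\in M_2$ as $\tau1+x_0$ with $\operatorname{tr}x_0=0$. For a scalar function $g$ on the traceless matrices, put
$$T_g(x)=\begin{pmatrix}\tau1+x_0&g(x_0)1\\0&\tau1-x_0\end{pmatrix}\in M_4.$$
Since $x_0^2$ is scalar, the traceless part of $x^2$ is $2\tau x_0$. It follows that $T_g(x)^2=T_g(x^2)$ when $g$ is linear. So a homogeneous non-additive $g$ gives a nonlinear 2-local Jordan homomorphism $M_2\to M_4$. Thus the involution cannot be removed from the theorem on 2-local Jordan \*-homomorphisms in [6, §4].

## References

1. J. Alaminos, M. Brešar, J. Extremera, A. R. Villena, *Maps preserving zero products*, Studia Math. 193 (2009), 131–159.
2. W. Arveson, *Notes on extensions of C\*-algebras*, Duke Math. J. 44 (1977), 329–355.
3. Sh. Ayupov, K. Kudaybergenov, *2-local derivations on von Neumann algebras*, Positivity 19 (2015), 445–455.
4. Sh. Ayupov, K. Kudaybergenov, A. Alauadinov, *2-local derivations on matrix algebras and algebras of measurable operators*, Adv. Oper. Theory 2 (2017), 494–505.
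5. Sh. Ayupov, K. Kudaybergenov, T. Kalandarov, *2-local automorphisms on AW\*-algebras*, arXiv:1908.11633.
6. M. Burgos, F. J. Fernández-Polo, J. J. Garcés, A. M. Peralta, *A Kowalski–Słodkowski theorem for 2-local \*-homomorphisms on von Neumann algebras*, RACSAM 109 (2015), 551–568; arXiv:1404.7597.
7. J. C. Cabello, A. M. Peralta, *Weak-2-local symmetric maps on C\*-algebras*, Linear Algebra Appl. 494 (2016), 32–43; arXiv:1510.00915.
8. J. Cuntz, *On the continuity of semi-norms on operator algebras*, Math. Ann. 220 (1976), 171–183.
9. J. Dixmier, *C\*-algebras*, North-Holland, 1977.
10. J. He, J. Li, G. An, W. Huang, *Characterization of 2-local derivations and local Lie derivations on some algebras*, Sib. Math. J. 59 (2018), 721–730.
11. W. Huang, J. Li, S. Li, *The 2-local derivations of C\*-algebras and group algebras*, arXiv:2612.15620.
12. B. E. Johnson, *Local derivations on C\*-algebras are derivations*, Trans. Amer. Math. Soc. 353 (2001), 313–325.
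13. S. Kowalski, Z. Słodkowski, *A characterization of multiplicative linear functionals in Banach algebras*, Studia Math. 67 (1980), 215–223.
14. A. M. Peralta, *A note on 2-local representations of C\*-algebras*, Oper. Matrices 9 (2015), 343–358; arXiv:1312.6850, whose numbering we follow.
15. J. R. Ringrose, *Automatic continuity of derivations of operator algebras*, J. London Math. Soc. (2) 5 (1972), 432–438.
16. M. Rosenblum, *On a theorem of Fuglede and Putnam*, J. London Math. Soc. 33 (1958), 376–377.
17. P. Šemrl, *Local automorphisms and derivations on B(H)*, Proc. Amer. Math. Soc. 125 (1997), 2677–2680.
18. Y. Tian, J. Xu, *Local and 2-local rigidity on C\*-algebras*, arXiv:2612.09527.
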